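\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[headings]{fullpage}

\newtheorem{Theoremx}{Theorem}
\renewcommand{\theTheoremx}{\Alph{Theoremx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
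\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{$F$-pure inversion of adjunction in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study inversion of adjunction for $F$-purity when $K_R+D+\Delta$ is $\Q$-Cartier of arbitrary index. For $p>2$ we show that $(R,\Delta+D)$ is $F$-pure if and only if both $(R,\Delta)$ and $(R_D,\Diff_D(\Delta))$ are, without assuming that $D$ is $\Q$-Cartier or that divisorial ideals have depth three. The condition on $(R,\Delta)$ can be dropped if $R$ is strongly $F$-regular and $p>2$, or if $D$ is $\Q$-Cartier of index prime to $p$. We also show that unrestricted inversion of adjunction fails in every positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\fm,k)$ be a local ring of prime characteristic $p$, let $D$ be a reduced divisor with coordinate ring $R_D$, and let $\Delta$ be an effective $\Q$-divisor. Kawakita's theorem on log canonical pairs \cite{Kaw07}, together with the analogy between log canonicity and $F$-purity \cite{HW02}, leads one to compare two conditions:
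\begin{enumerate}
\item the pair $(R,\Delta+D)$ is $F$-pure;
\item the pair $(R_D,\Diff_D(\Delta))$ is $F$-pure.
\end{enumerate}
Our subject is the implication $(2)\Rightarrow(1)$, called \emph{inversion of adjunction}. We work in the framework of Polstra, Simpson and Tucker \cite{PST}.

\begin{setting}\label{setting}
The local ring $R$ is reduced, $F$-finite, $(S_2)$ and $(G_1)$. The divisor $D\neq0$ is effective and reduced, and $R_D=R/R(-D)$ is $(S_2)$ and $(G_1)$. The $\Q$-divisor $\Delta\geq 0$ has coefficients in $\Z_{(p)}$ and shares no component with $D$. Finally, $K_R+D+\Delta$ is $\Q$-Cartier, of any index.
\end{setting}

Throughout, $F$-pure means sharply $F$-pure. This agrees with the convention of \cite{PST} for $\Z_{(p)}$-divisors. See Remark~\ref{rem:rounding} for differents with $p$ in a denominator, and Remark~\ref{rem:excellent} for rings that are not $F$-finite.

When the index of $K_R+D+\Delta$ is prime to $p$, inversion of adjunction goes back to Schwede \cite{Sch09}. For arbitrary index, Polstra, Simpson and Tucker prove it along principal divisors \cite[Theorem A]{PST}, extending \cite{Fed83,PS23}. They also treat more general $D$ in \cite[Theorem C]{PST}, under two extra hypotheses:
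\begin{itemize}
\item[(I)] $D$ is $\Q$-Cartier;
\item[(II)] $R(E)$ is $(S_3)$ along $D$ for every $\Q$-Cartier divisor $E$.
\end{itemize}
Our first result uses neither. It says that in odd characteristic, inversion of adjunction can only fail if $(R,\Delta)$ is not $F$-pure to begin with.

\begin{Theoremx}[Theorem~\ref{thm:odd}]\label{A}
In Setting~\ref{setting}, let $p>2$. Then $(R,\Delta+D)$ is $F$-pure if and only if both $(R,\Delta)$ and $(R_D,\Diff_D(\Delta))$ are $F$-pure. If $D$ or $\Delta$ is $\Q$-Cartier, then $(R,\Delta)$ may be replaced by $R$ in this statement.
\end{Theoremx}

In two situations the $F$-purity of $(R,\Delta)$ need not be assumed.

\begin{Theoremx}[Theorems~\ref{thm:tame} and~\ref{thm:sfr}]\label{B}
In Setting~\ref{setting}, suppose that either
\begin{enumerate}
\item $D$ is $\Q$-Cartier of index prime to $p$; or
\item $p>2$ and $R$ is strongly $F$-regular.
\end{enumerate}
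Then $(R,\Delta+D)$ is $F$-pure if and only if $(R_D,\Diff_D(\Delta))$ is $F$-pure.
\end{Theoremx}

The index one case of part (1) is \cite[Theorem A]{PST}. For the other indices prime to $p$, part (1) removes hypothesis (II). On a strongly $F$-regular ring (II) is automatic, and part (2) removes hypothesis (I). Part (2) is an $F$-pure companion to Das's inversion of adjunction for strong $F$-regularity \cite{Das15}.

One might hope that $(2)\Rightarrow(1)$ holds throughout Setting~\ref{setting}, or for principal divisors with an arbitrary boundary, a case raised in \cite[\S4.1]{PST}. Both statements are false. The restrictions on $p$ in Theorems~\ref{A} and~\ref{B} are also needed.

\begin{Theoremx}[Examples~\ref{ex:two}, \ref{ex:wild} and~\ref{ex:coeff}]\label{C}\leavevmode
\begin{enumerate}
\item For $p=2$, inversion of adjunction fails along a regular divisor on a three-dimensional toric pair $(R,\Delta)$.
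\item For every $p$, there are a three-dimensional normal $\Q$-Gorenstein ring $R$ and a normal prime divisor $D$ with $pD\sim0$ and $\Diff_D(0)=0$, such that $R_D$ is $F$-pure but $(R,D)$ is not.
\item For every $p$, inversion of adjunction fails along a normal principal divisor if $\Delta$ is allowed the coefficient $1/p$, whichever rounding is used to define $F$-purity.
\end{enumerate}
\end{Theoremx}

The idea behind Theorem~\ref{A} is as follows. A failure of inversion of adjunction produces a divisor class of order $p$ and a trivialization $w$ of it along $D$ that does not lift to $R$. For $Q$ a large power of $p$, the element $w^Q$ is well defined on the thickening $QD$, and it lifts modulo $(Q/p)D$. After multiplication by a section defining a splitting of $(R,\Delta)$, it lifts modulo $(Q-j)D$, with $j$ independent of $Q$. The product of the two errors vanishes on $QD$. The splitting turns this into a monic quadratic equation for $w$, which forces $p=2$.

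The role of $p$-power torsion divisors, and the use of the finite length of $H^2_\fm$, come from \cite{PS23,PST}. For surfaces, the exceptional behavior of $p=2$ is already visible in \cite[\S4]{HW02}. Two of our examples adapt constructions of Arvidsson--Bernasconi--Patakfalvi \cite{ABP} and Koll\'ar \cite{Kol23}.

\section{The obstruction to inversion of adjunction}\label{sec:obstruction}

We remain in Setting~\ref{setting} through Section~\ref{sec:odd}, and we write $K=K_R$ and $q=p^e$.

\subsection{Divisors and the trace map}
A \emph{divisor} is an integral combination of height one primes at which $R$ is regular. The canonical divisor can be chosen of this form. We write $G\sim0$ if $R(G)$ is free. It is convenient to collect all divisorial ideals in one ring
\[
S=\bigoplus_G R(G),
\]
graded by the free abelian group of divisors. This ring need not be Noetherian. Let $t\in S_D$ be the element $1\in R(D)$. Let $S'$ be the localization of $S$ at the elements of $R$ that are nonzerodivisors on $R_D$, and put
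\[
A=S/tS=\bigoplus_G R(G)/R(G-D),\qquad \cK=S'/tS'.
\]
A bar denotes reduction modulo $t$. The element $t$ is a nonzerodivisor in $S$ and $S'$. Each $A_G$ is a torsion-free module of rank one over $A_0=R_D$. Hence $A\subseteq\cK$, and more generally $S/t^nS\subseteq S'/t^nS'$. Since $R$ is local, a homogeneous element of $S$ is a unit if and only if its image in $A$ is. Such units exist in degree $G$ exactly when $G\sim0$.

The trace $F_*R(K)\to R(K)$ induces maps $S_{(1-p)K+pG}\to S_G$. Extending by zero in the remaining degrees gives an additive map $T\colon S\to S$ with $T(a^pb)=aT(b)$. It extends to every localization of $S$. By duality, every $R$-linear map $F^e_*R(G)\to R$ has the form $T^e(b\,\cdot\,)$ with $b\in S_{(1-q)K-G}$. The formula
\[
\overline T(\bar a)=\overline{T(t^{p-1}a)}
\]
defines a map $\overline T\colon\cK\to\cK$ with $\overline T(A)\subseteq A$. Under the residue map $A_{K+D}\hookrightarrow\omega_{R_D}$, it is the trace of Frobenius on $R_D$.

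A surjective map $\psi\colon F^e_*R_D\to R_D$ is a section of $(1-q)K_{R_D}$, and its divisor of zeros is denoted $(q-1)\Delta_\psi$. The pair $(R_D,\Diff_D(\Delta))$ is \emph{$F$-pure} if $\Delta_\psi\geq\Diff_D(\Delta)$ for some such $\psi$, and pairs on $R$ are treated in the same way. See \cite{Sch09,MS12} for this correspondence, and \cite[\S4.1]{Kol13} for the different.

Call $e>0$ \emph{admissible} if $(q-1)\Delta$ is integral. For such $e$, let $\delta_e\in S_{(q-1)\Delta}$ be the element $1$, and set $E_e=(1-q)(K+D+\Delta)$. For $c\in\cK_{E_e}$ define
\[
\psi_c\colon\cK\to\cK,\qquad \psi_c(h)=\overline T^{\,e}(\delta_e\,c\,h).
\]
The $r$-th iterate of $\psi_c$ is $\psi_{c^N}$, where $N=(q^r-1)/(q-1)$ and $e$ is replaced by $re$.

\begin{lemma}\label{lem:dictionary}\leavevmode
\begin{enumerate}
\item $(R,\Delta+D)$ is $F$-pure if and only if $\psi_c(1)=1$ for some admissible $e$ and some $c\in A_{E_e}$.
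\item $(R_D,\Diff_D(\Delta))$ is $F$-pure if and only if there are an admissible $e$ and $c\in\cK_{E_e}$ such that $\psi_c(1)=1$, $\psi_c(R_D)\subseteq R_D$, and some positive power of $c$ lies in $A$.
\end{enumerate}
In particular, if $(R,\Delta+D)$ is $F$-pure then so is $(R_D,\Diff_D(\Delta))$.
\end{lemma}

\begin{proof}
The map $F^e_*R((q-1)(\Delta+D))\to R$ given by $b\in S_{E_e}$ sends $1$ to $T^e(t^{q-1}\delta_eb)$. The image of this element in $R_D$ is $\psi_{\bar b}(1)$. As $R$ is local, (1) follows.

For (2), a surjective map $F^e_*R_D\to R_D$ can be premultiplied so that $1\mapsto1$, and then iterated so that $e$ is admissible. Neither step decreases its divisor. Since $\delta_e$ is a unit of $\cK$, the resulting map is the restriction of $\psi_c$ for a unique $c\in\cK_{E_e}$. Suppose that $nE_e\sim0$, and let $u\in A_{nE_e}$ be a unit. By the definition of the different, the section $\delta_e^nu$ of $n(1-q)K_{R_D}$ has divisor $n(q-1)\Diff_D(\Delta)$. Therefore
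\begin{equation}\label{eq:diff}
n(q-1)\bigl(\Delta_{\psi_c}-\Diff_D(\Delta)\bigr)=\Div(c^n/u).
\end{equation}
Thus $\Delta_{\psi_c}\geq\Diff_D(\Delta)$ if and only if $c^n\in A$ for sufficiently divisible $n$.
\end{proof}

\subsection{Minimal counterexamples}
We call $(R,D,\Delta)$ a \emph{minimal counterexample} if $(R_D,\Diff_D(\Delta))$ is $F$-pure and $\fm$ is the only point of $D$ at which $(R,\Delta+D)$ is not $F$-pure. Every counterexample to inversion of adjunction localizes to a minimal one, and the hypotheses of Theorems~\ref{A} and~\ref{B} localize. It therefore suffices to rule out minimal counterexamples. These have dimension at least two, since a discrete valuation ring with its closed point is an $F$-pure pair.

\begin{lemma}\label{lem:minimal}
In a minimal counterexample, one can choose $e$ and $c$ as in Lemma~\ref{lem:dictionary}(2) so that the following hold. Put
\[
\psi=\psi_c,\qquad B=A[c],\qquad \fc=\{h\in\cK\mid hB\subseteq A\}.
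\]
\begin{enumerate}
\item $c^q$ is a unit of $A$, but $c\notin A$. Moreover $B_0=R_D$.
\item $\psi(\fc)\subseteq\fc$. If $h\in\cK$ and $h^p\in\fc$, then $h\in\fc$. In particular, $\fc$ is a proper homogeneous radical ideal of both $A$ and $B$.
\item Every homogeneous nonunit of $B$ of $\Q$-Cartier degree lies in $\fc$. In particular, $\fm R_D\subseteq\fc$.
\item There is a homogeneous unit $w\in B\setminus A$ with $w^p\in A$. Its degree $L$ has order $p$ modulo linear equivalence, and
\[
w^{-i}A_{iL}\subseteq\fm R_D\qquad\text{for }0<i<p.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Start with any $c$ as in Lemma~\ref{lem:dictionary}(2), and choose $n$ with $c^n\in A$ and $nE_e\sim0$. For $r$ sufficiently large and divisible, $n$ divides $q^r(q^r-1)/(q-1)$. Passing to the $r$-th iterate, we may thus assume that $c^q\in A$ and $qE_e\sim0$. Then $B$ is a finite $A$-module, and the $q$-th power of every element of $B$ lies in $A$. Note that $h=\psi(h^q)$ for all $h\in\cK$. Since $\psi(R_D)\subseteq R_D$, this gives $B_0=R_D$.

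Let $\fp\in D$ be nonmaximal. Lemma~\ref{lem:dictionary}(1) provides $e'\geq e$ and $b\in(A_{E_{e'}})_\fp$ with $\psi_b(1)=1$. Then $c=\psi_b(c^{p^{e'}})\in A_\fp$. It follows that $\fc$ contains a power of $\fm R_D$.

If $c^q$ were not a unit, it would lie in $\fm A$, because $qE_e\sim0$. All large powers of $c$ would then lie in $A$, and Lemma~\ref{lem:dictionary}(1), applied to an iterate of $\psi$, would make $(R,\Delta+D)$ $F$-pure. The same lemma shows that $c\notin A$. This proves (1).

For $h\in\fc$ and $i\geq0$ we have $c^i\psi(h)=\overline T^{\,e}(\delta_ec^{1+iq}h)\in A$. So $\psi(\fc)\subseteq\fc$, and the identity $h=\psi(h^q)$ gives the rest of (2). An element as in (3) has a power in $\fm A$, hence a power in $\fc$, and so it lies in $\fc$.

For (4), let $w$ be the last term of $c,c^p,c^{p^2},\dots$ that is not in $A$. Then $w^p$ is a unit of $A$, so $pL\sim0$. If $L\sim0$, then $B_L=A_L$ by (1), which is false. For $0<i<p$ the module $A_{iL}$ therefore contains no unit of $A$, and so no unit of the integral extension $B$. Hence $w^{-i}A_{iL}$ is a proper ideal of $B_0=R_D$.
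\end{proof}

We keep this notation whenever a minimal counterexample is given. In dimension two, duality is enough to analyze it.

\begin{lemma}\label{lem:surface}
If a minimal counterexample has dimension two, then $p=2$ and no odd multiple of $D$ is principal.
\end{lemma}

\begin{proof}
Every $R(G)$ is a maximal Cohen--Macaulay module. Applying $\Hom_R(-,R(K))$ to $0\to R(G-D)\to R(G)\to A_G\to0$ therefore gives $A_{K+D-G}\cong\Ext^1_R(A_G,R(K))$. In other words, $\omega=A_{K+D}$ is a canonical module of $R_D$, and
\begin{equation}\label{eq:duality}
A_{K+D-G}=\{h\in\cK_{K+D-G}\mid hA_G\subseteq\omega\}.
\end{equation}
Since $\dim R_D=1$, there is $\Omega\in\cK_{K+D}\setminus\omega$ with $\fm\Omega\subseteq\omega$. By \eqref{eq:duality} and Lemma~\ref{lem:minimal}(4), we have $\Omega w^{-i}\in A$ for $0<i<p$. Thus $\Omega\in B$, and $g=\delta_ec\,\Omega^{q-1}$ lies in $B_0=R_D$. Now
\[
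\Omega=\psi(\Omega^q)=\overline T^{\,e}(g\Omega).
\]
As $\Omega\notin A$, also $g\Omega\notin A$, so $g$ is a unit. Hence $\Omega$ is a unit of $B$, and each $\Omega w^{-i}$ is a unit of $A$. This says that $K+D\sim iL$ for all $0<i<p$, which forces $p=2$.

Suppose now that $nD\sim0$ with $n>0$ odd. Then $L+jD\not\sim0$ for all $j$. Put $A^\circ=\bigoplus_{j\in\Z}A_{jD}$ and $\fn=\fc\cap A^\circ$. By Lemma~\ref{lem:minimal}(3), the ideal $\fn$ contains all homogeneous nonunits of $A^\circ$, and $A_{L+jD}=\fc_{L+jD}$. Consequently
\[
\bigoplus_jA_{L+jD}=w\fn,\qquad\bigoplus_jA_{K+D+jD}=\Omega\fn.
\]
By the second equality and \eqref{eq:duality}, any $h\in\cK_{jD}$ with $h\fn\subseteq\fn$ lies in $A^\circ$.

The ring $A^\circ$ is Noetherian, a power of $\fn$ lies in $\fm A^\circ$, and $\Tot(R_D)/R_D$ is a nonzero $\fm$-power torsion module. So for some $j$ there is $h\in\cK_{jD}\setminus A^\circ$ with $h\fn\subseteq A^\circ$. Since $h\fn\not\subseteq\fn$, the product $ha$ is a unit for some homogeneous $a\in\fn$, and then $\fn=aA^\circ$. Lift $aw$ to $b\in R(G)$, where $G=L+j_0D$ is its degree. As $aw$ generates $\bigoplus_jA_{L+jD}$ over $A^\circ$, we obtain
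\[
R(G)=bR+R(G-D)=\dots=bR+R(G-nD)\subseteq bR+\fm R(G).
\]
Nakayama's lemma gives $G\sim0$, a contradiction.
\end{proof}

\subsection{Lifting from thickenings of $D$}
Suppose that $\dim R\geq3$. Put $H=H^2_\fm(S)$, a graded $S$-module. Each piece $H_G=H^2_\fm(R(G))$ has finite length, because $R(G)$ is $(S_2)$; see \cite[Lemma 2.4]{PST}.

Say that $h\in S'$ \emph{lifts modulo $t^n$} if its class lies in $S/t^nS$. Say that it does so \emph{away from $\fm$} if $\fm^Nh$ lifts modulo $t^n$ for some $N$. If $h$ lifts modulo $t$ away from $\fm$, then $h^Q$ lifts modulo $t^Q$ away from $\fm$ for every power $Q$ of $p$.

\begin{lemma}\label{lem:lift}
Suppose that $\dim R\geq3$. For every divisor $G$ there is an integer $j$, depending only on the class of $G$, with the following property. If $n>j$ and $h\in S'_{G+nD}$ lifts modulo $t^n$ away from $\fm$, then $h$ lifts modulo $t^{n-j}$.
\end{lemma}

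\begin{proof}
Some element of $\fm$ acts invertibly on $S'/t^nS'$, so this module has no local cohomology. Also $H^1_\fm(S)=0$. Hence
\[
H^0_\fm\!\left(\frac{S'/t^nS'}{S/t^nS}\right)\cong H^1_\fm(S/t^nS)\cong(0:_Ht^n).
\]
Thus $h$ defines a class $\partial_n(h)\in H_G$, killed by $t^n$, which vanishes exactly when $h$ lifts modulo $t^n$. Naturality gives $\partial_{n-j}(h)=t^j\partial_n(h)$. Choose $j$ at which the ascending chain $(0:_{H_G}t^j)$ stabilizes. Then $t^j\partial_n(h)=0$.
\end{proof}

\section{Divisors of index prime to $p$}

We now prove Theorem~\ref{B}(1). The last paragraph of the proof follows the argument of \cite[Claim 2.7]{PST}.

\begin{theorem}\label{thm:tame}
Suppose that $nD\sim0$ for some $n>0$ prime to $p$. If $(R_D,\Diff_D(\Delta))$ is $F$-pure, then so is $(R,\Delta+D)$.
\end{theorem}

\begin{proof}
Consider a minimal counterexample. By Lemma~\ref{lem:surface}, we have $\dim R\geq3$. The group $\Lambda=\Z D+\Z L$ is finite modulo linear equivalence, and $t^n$ is a unit of $S$ times an element of $\fm$. So a single power of $t$ kills $H_G$ for all $G\in\Lambda$. We use the exact sequences
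\begin{equation}\label{eq:les}
0\to H^1_\fm(A_G)\to H_{G-D}\xrightarrow{\ t\ }H_G\to H^2_\fm(A_G).
\end{equation}

We first show that $H^1_\fm(A_{iD})=0$ for all $i$. This means that every $h\in\cK_{iD}$ with $\fm^Nh\subseteq A$ lies in $A$. Choose a lift $\tilde h\in S'_{iD}$. The multiples of $D$ fall into finitely many classes, so Lemma~\ref{lem:lift}, applied to $\tilde h^Q$, gives $h^Q\in A$ for a large power $Q$ of $p$. If $h^Q$ is not a unit, then $h\in\fc\subseteq A$ by Lemma~\ref{lem:minimal}(2) and (3). If $h^Q$ is a unit, then $QiD\sim0$ and hence $iD\sim0$. In that case $A_{iD}\cong R_D$ has depth at least two, and again $h\in A$. By \eqref{eq:les}, the nilpotent action of $t$ on $\bigoplus_iH_{iD}$ is injective. Therefore $H_{iD}=0$ for all $i$.

Now let $G\in\Lambda$. On the punctured spectrum $c$ is a section of $A$, so there $\psi$ is a left inverse of the Frobenius map $A_G\to A_{qG}$. Thus $H^2_\fm(A_G)\to H^2_\fm(A_{qG})$ is injective. The composite $H_G\to H^2_\fm(A_{qG})$ factors through $H_{qG}$, which vanishes because $qG$ is linearly equivalent to a multiple of $D$. So the last map in \eqref{eq:les} is zero. The nilpotent action of $t$ on $\bigoplus_{G\in\Lambda}H_G$ is then surjective, and this module vanishes. In particular $H^1_\fm(A_L)=0$. This is impossible, since $\fm w\subseteq A$ and $w\notin A$.
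\end{proof}

\section{Inversion of adjunction in odd characteristic}\label{sec:odd}

\subsection{$F$-pure ambient pairs}
If $(R,\Delta+D)$ is $F$-pure, then so are $R$, $(R,\Delta)$ and, by Lemma~\ref{lem:dictionary}, $(R_D,\Diff_D(\Delta))$. The next result gives the other direction of Theorem~\ref{A}.

\begin{theorem}\label{thm:odd}
Let $p>2$, and let $(R_D,\Diff_D(\Delta))$ be $F$-pure. Then $(R,\Delta+D)$ is $F$-pure in each of the following cases:
\begin{itemize}
\item[(a)] $(R,\Delta)$ is $F$-pure;
\item[(b)] $R$ is $F$-pure and $D$ is $\Q$-Cartier;
\item[(c)] $R$ is $F$-pure and $\Delta$ is $\Q$-Cartier.
\end{itemize}
\end{theorem}

\begin{proof}
Consider a minimal counterexample. By Lemma~\ref{lem:surface}, we have $\dim R\geq3$. In each case there are $q_0=p^{e_0}>1$ and homogeneous elements $\varepsilon,\rho\in S$ such that
\[
T^{e_0}(\varepsilon\rho)=1\qquad\text{and}\qquad M:=\deg\rho-(q_0-1)D\ \text{ is $\Q$-Cartier}.
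\]
In case (a), take $\varepsilon=\delta_{e_0}$ and let $\rho\in S_{(1-q_0)(K+\Delta)}$ define a splitting of the pair. In case (b), take $\rho=1$ and let $\varepsilon$ define a splitting of $R$. In case (c), take $\varepsilon=1$ and let $\rho$ define a splitting of $R$.

For $r\geq1$ put $Q=q_0^r$ and $N=(Q-1)/(q_0-1)$, so that $T^{re_0}(\varepsilon^N\rho^N)=1$. Choose lifts $\tilde w\in S'_L$ of $w$ and $f\in S_{pL}$ of $w^p$. Then
\begin{equation}\label{eq:first}
\tilde w^Q-f^{Q/p}\in t^{Q/p}S'.
\end{equation}
Since $\fm w\subseteq A$, the element $\rho^N\tilde w^Q$ lifts modulo $t^Q$ away from $\fm$. Its degree is
\[
(NM+QL-D)+QD.
\]
As $M$ and $L$ are $\Q$-Cartier, the divisors $NM+QL-D$ fall into finitely many classes as $r$ varies. Lemma~\ref{lem:lift} therefore gives an integer $j$, independent of $r$, and for each large $r$ an element $b\in S$ of the same degree as $\rho^N\tilde w^Q$, such that
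\begin{equation}\label{eq:second}
\rho^N\tilde w^Q-b\in t^{Q-j}S'.
\end{equation}
Take $r$ so large that $Q/p>j$. Multiplying \eqref{eq:first} by \eqref{eq:second} gives
\[
\rho^N\tilde w^{2Q}-\bigl(b+\rho^Nf^{Q/p}\bigr)\tilde w^Q+bf^{Q/p}\in t^QS'.
\]
Apply $T^{re_0}(\varepsilon^N\,\cdot\,)$, which maps $t^QS'$ into $tS'$, and reduce modulo $t$. The result is an equation
\[
w^2+a_1w+a_2=0\qquad\text{with }a_1\in A_L,\ a_2\in A_{2L}.
\]
Thus $1\in w^{-1}A_L+w^{-2}A_{2L}$. Since $p>2$, this contradicts Lemma~\ref{lem:minimal}(4).
\end{proof}

\subsection{Strongly $F$-regular rings}
When neither $D$ nor $\Delta$ is $\Q$-Cartier, a splitting of $R$ alone does not confine the obstructions to finitely many modules $H_G$. Theorem~\ref{B}(2) therefore needs a different argument.

Following \cite{Sch10}, call a prime $\fp$ a \emph{center of $F$-purity} of $R$ if $\theta(F^e_*\fp)\subseteq\fp$ for every $e>0$ and every $\theta\in\Hom_R(F^e_*R,R)$. A strongly $F$-regular ring has no centers of positive height, so the following statement contains Theorem~\ref{B}(2).

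\begin{theorem}\label{thm:sfr}
Let $p>2$, and suppose that no point of $D$ is a center of $F$-purity of $R$. If $(R_D,\Diff_D(\Delta))$ is $F$-pure, then so is $(R,\Delta+D)$.
\end{theorem}

\begin{proof}
Consider a minimal counterexample. Let $\fP$ be a minimal prime over the preimage of $\fc$ in $S$. It is homogeneous because the grading group is torsion-free, and $\fP\cap R=\fm$. We will show that $T(\fP)\subseteq\fP$. Every map $F^{e'}_*R\to R$ has the form $T^{e'}(b\,\cdot\,)$ with $b\in S$, so this makes $\fm$ a center of $F$-purity, contrary to assumption.

Localize $S$, $S'$, $A$, $B$ and $\cK$ at the homogeneous elements of $S\setminus\fP$, keeping the same names. The ideal $\fc$ is still the conductor of $B$ into $A$, and Lemma~\ref{lem:minimal}(2) still holds. As $\fc$ is radical, it now equals $\fP/tS$. Every nonzero homogeneous element of $A/\fc$ is a unit. Taking $q$-th powers shows the same for $B/\fc$, so both rings are domains.

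Since $\fc$ is proper, we still have $c\notin A$. Redefine $w$ to be the last term of $c,c^p,c^{p^2},\dots$ that is not in the localized ring $A$. The class of $w$ in $B/\fc$ is homogeneous and does not lie in $A/\fc$, so it does not lie in the fraction field of $A/\fc$ either. Its $p$-th power does. Hence $1,w,\dots,w^{p-1}$ are linearly independent over $A/\fc$.

Choose homogeneous lifts $\tilde w\in S'$ of $w$ and $f\in S$ of $w^p$. Write $\tilde w^p-f=t\tilde z$, and let $z\in\cK$ be the class of $\tilde z$. For $a\in S$ and $0<j<p$, expanding $T\bigl(t^{p-1-j}a(\tilde w^p-f)^j\bigr)$ gives
\begin{equation}\label{eq:expand}
\overline T(\bar az^j)=\sum_{i=0}^j\binom ji\,w^i\ \overline{T\bigl(t^{p-1-j}(-f)^{j-i}a\bigr)}.
\end{equation}
For $j=p-1$, the coefficient of $w^{p-1}$ is $\overline{T(a)}$. Linear independence therefore shows that
\begin{equation}\label{eq:test}
\overline T(\bar az^{p-1})\in\fc\quad\Longrightarrow\quad T(a)\in\fP.
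\end{equation}
Taking $\bar a=0$ gives $T(tS)\subseteq\fP$, and in particular $\overline T(A)\subseteq\fc$. Now take $j=1$ in \eqref{eq:expand}. Because $p>2$, the exponent of $t$ on the right is positive, and so $\overline T(zA)\subseteq\fc$. Since $\delta_ec\,\fc\subseteq A$, we conclude that
\begin{equation}\label{eq:down}
\psi(z\fc)\subseteq\fc.
\end{equation}

Next let $s\in\fc$, and lift $s$ and $sw$ to elements $s_0$ and $s_1$ of $S$. Then $s_1^p-fs_0^p\equiv ts_0^p\tilde z$ modulo $t^pS'$. The left side vanishes in $\cK$, so it lies in $tS$. Dividing by $t$ gives $s^pz\in A$. Thus
\begin{equation}\label{eq:up}
s^{p+1}z\in\fc\qquad\text{for all }s\in\fc.
\end{equation}

\begin{claim}
We have $sz^n\in\fc$ for all $s\in\fc$ and $n\geq0$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $\Sigma$ be the semigroup of pairs of integers $(m,n)$ with $m>0$, $n\geq0$ and $s^mz^n\in\fc$. It contains $(1,0)$, and by \eqref{eq:up} it contains $(p+1,1)$. Let $\mu\in(0,\infty]$ be the supremum of $n/m$ on $\Sigma$.

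We first check that every $(m,n)$ with $m>0$ and $0\leq n/m<\mu$ lies in $\Sigma$. Choose $(m_0,n_0)\in\Sigma$ with $n_0/m_0>n/m$. For a power $Q$ of $p$, write $Qn=un_0+r$ with $0\leq r<n_0$. Then
\[
Q(m,n)=u(m_0,n_0)+r(p+1,1)+v(1,0),
\]
where $v\geq Q(m-nm_0/n_0)-n_0(p+1)$ is positive for large $Q$. So $Q(m,n)\in\Sigma$, and Lemma~\ref{lem:minimal}(2) gives $(m,n)\in\Sigma$.

It remains to show that $\mu=\infty$. Otherwise there are positive integers $m,n$ with $0\leq n-\mu m<1/q$. This is clear for rational $\mu$, and for irrational $\mu$ it follows from the density of its positive multiples modulo $1$. Then $(qm,qn-1)\in\Sigma$, so \eqref{eq:down} gives
\[
s^mz^n=\psi\bigl(z\cdot s^{qm}z^{qn-1}\bigr)\in\fc.
\]
Applying \eqref{eq:up} to this element shows that $\bigl((p+1)m,(p+1)n+1\bigr)\in\Sigma$. This pair has slope greater than $\mu$, a contradiction.
\end{proof}

For $a\in\fP$, the claim gives $\overline T(\bar az^{p-1})\in\overline T(A)\subseteq\fc$. By \eqref{eq:test}, we get $T(a)\in\fP$, as required.
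\end{proof}

\section{Counterexamples}

Let $k$ be an algebraically closed field of characteristic $p$. The first example shows that Theorems~\ref{A} and~\ref{B}(2) fail for $p=2$.

\begin{example}\label{ex:two}
Let $p=2$, and let $R$ be $k[x,y,u,v]/(uv-x^2y^2)$ localized at the origin. Put
\[
D=V(u-y^2,\ v-x^2),\qquad\Delta=V(x,v)+V(y,u).
\]
The ring $R$ is a normal toric hypersurface and $\Delta$ is a reduced toric divisor. So $K_R\sim0$, the ring $R$ is strongly $F$-regular, and $(R,\Delta)$ is $F$-pure. We have $R_D=k[x,y]_{(x,y)}$, and $R$ is regular at the nonclosed points of $D$. Hence $\Diff_D(\Delta)=\Div(xy)$, which gives an $F$-pure pair.

From $\Div(u-y^2)=D+2V(y,u)$ and $\Div(v-x^2)=D+2V(x,v)$ we get
\[
2(D+\Delta)=\Div(ux^2+vy^2).
\]
The associated graded ring $k[x,y,u,v]/(uv)$ is reduced, so nonzero squares in $R$ have even $\fm$-adic order. Since $ux^2+vy^2$ has order three, $D+\Delta$ is not principal. Thus $K_R+D+\Delta$ has index two.

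Suppose that $(R,\Delta+D)$ is $F$-pure, and take $c\in A_{E_e}$ as in Lemma~\ref{lem:dictionary}(1). A surjective map on $k[x,y]_{(x,y)}$ whose divisor is at least $\Div(xy)$ has divisor exactly $\Div(xy)$. By \eqref{eq:diff}, the element $c$ is then a unit, so $E_e\sim0$. This is impossible because $q-1$ is odd.
\end{example}

The other two examples share a construction. Let $C'$ be an ordinary elliptic curve and $\sigma$ the translation by a point of order $p$. Let $\pi\colon C'\to C$ be the quotient, and let $\mathcal L$ be ample on $C$. Put $W_n=H^0(C',\pi^*\mathcal L^n)$. For $n>0$ we have $\dim W_n=p\dim W_n^\sigma$, so $W_n$ is free over the group algebra of $\langle\sigma\rangle$. The functor $(W_n\otimes_k-)^\sigma$ is therefore exact.

Let $\cO=k[s]_{(s)}$, and let $Y$ be $\mathbb P^0_\cO$ or $\mathbb P^1_\cO$, with special fiber $Y_0$. Suppose that $\langle\sigma\rangle$ acts over $k$ on $(Y,\cO_Y(1))$, and that the action is trivial on the restriction to $Y_0$. Define $R$ to be the localization of
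\[
\bigoplus_{n\geq0}\bigl(W_n\otimes_kH^0(Y,\cO_Y(n))\bigr)^\sigma
\]
at its homogeneous maximal ideal. This is a normal cone over the regular scheme $X=(C'\times Y)/\langle\sigma\rangle$. Let $D$ be the cone over the image $C\times Y_0$ of $C'\times Y_0$.

\begin{lemma}\label{lem:cone}\leavevmode
\begin{enumerate}
\item $R_D$ is the localized section ring of $C\times Y_0$, and in particular it is normal. The ring $R$ is regular at the nonclosed points of $D$.
\item Let $Z\subseteq Y$ be a $\sigma$-stable reduced divisor, possibly zero, and let $Z_R$ be the cone over the image of $C'\times Z$. If $(R,Z_R)$ is $F$-pure, then some $\sigma$-invariant section of $\omega_Y^{1-p}$ defines a Frobenius splitting of $Y$ compatible with $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Restriction to the section ring of $C\times Y_0$ is surjective in positive degrees by the exactness just noted. In degree zero it is the surjection $\cO^\sigma\to k$. Away from the vertex locus the cone is a $\mathbb G_m$-bundle over $X$, and $D$ meets the vertex locus only at $\fm$. This proves (1).

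In (2), the graded ring has a homogeneous splitting compatible with $Z_R$, and this induces a compatible splitting of $X$. Pull it back along the \'etale cover $C'\times Y\to X$, and then push it forward to $Y$. The resulting splitting is $\sigma$-equivariant and compatible with $Z$.
\end{proof}

\begin{example}\label{ex:wild}
Take $Y=\Spec\cO$ with $\sigma(s)=s/(1+s)$. Then $X$ is an elliptic surface with a wild fiber. Cones over such surfaces were used in \cite{ABP} to produce log canonical threefolds of depth two.

The cone over $C'\times Y$ is Gorenstein, and it is a degree $p$ cover of $\Spec R$ that is \'etale in codimension one. On it, $D$ pulls back to $\Div(s)$. Taking norms gives $pK_R\sim0$ and $pD\sim0$. By Lemma~\ref{lem:cone}(1), we have $\Diff_D(0)=0$, and $R_D$ is a normal cone over the ordinary elliptic curve $C$. So $R_D$ is $F$-pure.

Put $y=1/s$, so that $\sigma(y)=y+1$. The invariant rational sections of $\omega_Y^{1-p}$ are $g\,(dy)^{1-p}$ with $g\in k(y^p-y)$. When nonzero, they vanish at $s=0$ to an order congruent to $2(p-1)$ modulo $p$. A splitting compatible with $Y_0$ must vanish to order exactly $p-1$. By Lemma~\ref{lem:cone}(2), the pair $(R,D)$ is not $F$-pure.
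\end{example}

\begin{example}\label{ex:coeff}
Take $Y=\mathbb P^1_\cO$ with affine coordinate $y$, and let $\sigma(s)=s$ and $\sigma(y)=y+s$. Then $X$ is a degeneration of an indecomposable ruled surface to $C\times\mathbb P^1$, as in \cite{Kol23}. Here $D=\Div_R(s)$ is principal. Let
\[
Z=\{y=\infty\},\qquad Z'=\{y^p-s^{p-1}y=0\},\qquad\Delta=Z_R+\tfrac1pZ'_R.
\]
Since $K_Y+Z+\frac1pZ'\sim_\Q0$, the divisor $K_R+\Delta$ is $\Q$-Cartier. The pair $(R_D,\Delta|_D)$ is the cone over the globally $F$-split pair $(C\times\mathbb P^1,\ C\times\{0,\infty\})$, so it is $F$-pure.

A splitting of $Y$ has the form $g\,(ds\wedge dy)^{1-p}$, where $g\in\cO[y]$ has degree at most $2p-2$ and has a nonzero coefficient at $y^{p-1}$. If the splitting is invariant, then $g=g_0+g_1(y^p-s^{p-1}y)$ with $g_0,g_1\in\cO$. Compatibility with $Z$ means $\deg g\leq p-1$, which forces $g_1=0$ and leaves no term in $y^{p-1}$. Hence $(R,\lfloor\Delta\rfloor)$ is not $F$-pure, and neither is $(R,\Delta+D)$ under any rounding convention. For $p>2$ no invariant $g$ of degree at most $2p-2$ involves $y^{p-1}$, so even $R$ fails to be $F$-pure.
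\end{example}

\subsection{Closing remarks}

\begin{remark}\label{rem:rounding}
The different can have $p$ in its denominators even when $\Delta=0$, and it must then be rounded up in the definition of $F$-purity. Let $g\in k[x,y,z]$ define a smooth supersingular cubic, so that its $F$-pure threshold is $1-1/p$ by \cite{BS15}. Consider the strongly $F$-regular ring $k[x,y,z,u,v]/(uv-g^p)$ at the origin, with $D=V(u-g,\ v-g^{p-1})$. The identity $u(v-u^{p-1})=(g-u)^p$ gives $pD=\Div(v-u^{p-1})$ and $\Diff_D(0)=(1-1/p)\Div(g)$. This different is $F$-pure in the round-down sense but is not sharply $F$-pure. So $(R,D)$ is not $F$-pure, by Lemma~\ref{lem:dictionary}. The same care is needed in \cite[Theorem C]{PST}.
\end{remark}

\begin{remark}\label{rem:excellent}
Theorems~\ref{A} and~\ref{B}(1) extend to excellent rings with a canonical module, with purity in place of splitting. Indeed, for sufficiently small $\Gamma$ the map $R\to\widehat R^{\,\Gamma}$ of \cite[\S6]{HH94} is faithfully flat with Gorenstein fibers and has $F$-finite target. It preserves the regular locus and the reducedness of $R$ and $R_D$, and $\fm$ generates the maximal ideal of the target. With $d=\dim R$, purity of $R\to F^e_*R(G)$ means that the socle of $H^d_\fm(R(K_R))$ has nonzero image in $H^d_\fm(R(qK_R+G))$. This condition and its analogue on $R_D$ are unchanged by such a base change.
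\end{remark}

Theorems~\ref{thm:odd} and~\ref{thm:sfr} suggest a common strengthening, which we have not been able to prove.

\begin{question}
Let $p>2$. In Setting~\ref{setting}, does the $F$-purity of $R$ and of $(R_D,\Diff_D(\Delta))$ always imply that of $(R,\Delta+D)$?
\end{question}

In a minimal counterexample to this, neither $D$ nor $\Delta$ would be $\Q$-Cartier, and $\fm$ would be a center of $F$-purity of $R$.

\end{document}
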